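\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathrm L}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Order breakpoint bounds asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the asymptotic dimension of every finitely generated group, and of every graph of bounded degree, is at most its order breakpoint minus one. So if this dimension is infinite, every order is as bad as possible for the universal travelling salesman problem. Erschler and Mitrofanov proposed a characterisation of finite Assouad-Nagata dimension in terms of orders. For groups and graphs of bounded degree we prove it up to a logarithm iterated any fixed number of times.
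\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a total order on a metric space $(M,d)$. For a finite set $X\subset M$, let $l_T(X)$ be the length of the path that runs through $X$ in increasing order, and let $l_{\opt}(X)$ be the length of a shortest path through $X$. The quality of $T$ is measured by the {\it order ratio function}
$$
\OR_{M,T}(k)=\sup\Big\{\frac{l_T(X)}{l_{\opt}(X)} : X\subset M,\ 2\le \#X\le k+1\Big\}.
$$
One always has $\OR_{M,T}(k)\le k$. The {\it order breakpoint} $\Br(M,T)$ is the first $k$ for which this inequality is strict, or $\infty$ if there is none, and $\Br(M)$ is its minimum over all orders. Thus $\Br(M)<\infty$ says only that some order beats the trivial bound for some $k$.

Using one order for all instances of the travelling salesman problem was suggested by Bartholdi and Platzman \cite{BP} for the plane; see \cite{Jia} for other metrics and \cite{Kravaris} for lower bounds in the plane. Erschler and Mitrofanov \cite{EM1,EM2} studied $\OR$ and $\Br$ as invariants of groups and related them to dimension.

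Recall that $D(r)$ is an {\it $m$-dimensional control function} of $M$ if, for every $r$, one can colour $M$ in $m+1$ colours so that every monochromatic chain with steps at most $r$ has diameter at most $D(r)$. Gromov's asymptotic dimension $\asdim M$ is the least $m$ for which such a function exists \cite{Gromov}. The Assouad-Nagata dimension $\dim_{AN}M$ is the least $m$ for which it can be taken linear. It is proved in \cite{EM2} that
\begin{equation}\label{eq:EM}
\Br(M)\le 2\dim_{AN}M+2,
\end{equation}
and the main question of that paper is whether, conversely, $\Br(M)<\infty$ implies $\dim_{AN}M<\infty$.

The evidence given in \cite{EM2} consists of two criteria for $\Br(M)=\infty$. One requires graphs with a large spectral gap, and the other requires weakly imbedded cubes of all dimensions. Mitrofanov \cite{Mitrofanov} then settled a topological analogue: a compact metric space has finite covering dimension exactly when it has an order of finite snake number.

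Both criteria start from a particular reason for the dimension to be infinite. We go the other way, and build colourings from an arbitrary order with finite breakpoint. Say that $M$ has {\it at most exponential growth} if distinct points are at distance at least $1$ and $\#B(x,R)\le 2^{CR}$ for some $C$, all $x$ and all $R\ge1$. This holds for finitely generated groups, for connected graphs of bounded degree, and for their subsets.

\begin{thmI}[= Thm \ref{thm:main}]
If $M$ has at most exponential growth, then
$$
\asdim M\le \Br(M)-1.
$$
In particular, if a finitely generated group $G$ has infinite asymptotic dimension, then $\OR_{G,T}(k)=k$ for every order $T$ and every $k$.
\end{thmI}

Equality holds for $\Z$. Together with \eqref{eq:EM}, the theorem gives
$$
\asdim G+1\ \le\ \Br(G)\ \le\ 2\dim_{AN}G+2
$$
for all finitely generated groups. So whenever the two dimensions agree, the breakpoint determines them within a factor of two. Finite asymptotic dimension implies property A \cite{HR}. Hence every group without property A has infinite breakpoint, including Osajda's examples that imbed coarsely into Hilbert space \cite{Osajda}.

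Finite asymptotic dimension is not sufficient for finite breakpoint, as the lamplighter group over $\Z^2$ shows \cite{EM2}. A characterisation must involve the control function. Its counterpart for orders is expressed by {\it snakes}. A snake is a sequence $x_1<_T\dots<_Tx_q$; its {\it length} is its diameter, and its {\it width} is the largest distance between points with indices of equal parity. The breakpoint of $T$ is finite exactly when, for some $q$, the length of snakes on $q$ points is bounded by a linear function of their width. The question of \cite{EM2} therefore asks whether linear bounds for snakes are equivalent to linear control functions.

Put $\LL(t)=1+\log_2t$ for $t\ge1$, and let $\LL_k$ be the $k$-th iterate of $\LL$, with $\LL_0(t)=t$.

\begin{thmII}[= Thm \ref{thm:char}]
Let $M$ have at most exponential growth and let $k\ge0$. The following are equivalent.
\begin{enumerate}
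\item For some $m$ and $C$, the function $Cr\,\LL_k(r)^C$ $(r\ge1)$ is an $m$-dimensional control function of $M$.
\item For some order on $M$, some $q\ge3$ and some $C$, every snake on $q$ points of width $w$ has length at most $Cw\,\LL_k(w)^C$.
\end{enumerate}
Moreover, if $\Br(M)<\infty$, then for every $k$ there are $m$ and $C$ such that $Cr\,\LL_k(r)$ is an $m$-dimensional control function of $M$.
\end{thmII}

Thus for groups the proposed characterisation is true if ``linear'' is replaced on both sides by ``polynomial'', or by ``linear up to a power of $\log\log\cdots\log r$''. We do not prove it with exactly linear control: our dimension $m$ grows with $k$. The loss does not matter when an invariant of the group is known up to such a factor. For example, every amenable group whose F\o lner function is not $\exp(O(t\log\log t))$ has infinite breakpoint (Corollary \ref{cor:folner}).

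Both theorems rest on a statement about finite spaces which needs no growth assumption.

\begin{thmIII}[linear case of Thm \ref{thm:finite}]
Let $M$ be any metric space with $\Br(M)\le s$, where $s\ge2$. For every $k$ there is $C$ such that every $N$-point subset of $M$ has the control function $C\,\LL_k(N)\,r$ in dimension $(2\cdot3^k)^{s-1}-1$.
\end{thmIII}

To prove Theorem III we let each point choose $s-1$ thresholds in the order, interlaced with points close to it. Two distant points with the same thresholds would produce a long snake. So it is enough to make nearby points of one colour agree on their thresholds. Agreement on a threshold among $N$ values reduces, at the cost of tripling the number of colours, to agreement on a dyadic level, which takes about $\log N$ values. This compression is in the spirit of the deterministic coin tossing of Cole and Vishkin \cite{CV}.

Under exponential growth, a set of diameter $R$ has $\LL_2(N)=O(\log R)$. Hence a colouring at a large scale yields one at a much smaller scale, and the finite union theorem keeps the number of colours fixed. (The union theorem is used in a similar way for Borel asymptotic dimension in \cite{CJMST}.) Starting with the trivial colouring of a finite set, we descend through as many scales as needed. This gives Theorem II. For Theorem I it remains to lower the dimension to $\Br(M)-1$. We place the points on the moment curve and use obstruction theory with bounded cochains, following Dranishnikov \cite{Dr}. This last step does not preserve our bounds on control functions, which suggests the following.

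\begin{question*}
Does a finitely generated group $G$ with finite breakpoint have a control function $r^{1+o(1)}$ in dimension $\Br(G)-1$?
\end{question*}

\section{Preliminaries and basic properties}\label{sec:prelim}

Balls are closed, and $A^{+r}$ denotes the closed $r$-neighbourhood of a set $A$.

\begin{definition}
A non-decreasing function $F$ with $F(w)\ge w$ {\it bounds the snakes on $q$ points} of $(M,T)$ if every snake on $q$ points of width $w$ has length at most $F(w)$.
\end{definition}

This property passes to subsets. We need two facts about orders.

\begin{lemma}[\cite{EM1}, Lemma 2.11]\label{le:snakes}
Let $s\ge2$. Then $\OR_{M,T}(s)<s$ if and only if some function $F(w)=Kw$ bounds the snakes on $s+1$ points.
\end{lemma}

\begin{lemma}[\cite{EM1}, Lemma 2.17]\label{le:convex}
Suppose that any two sets in a family of subsets of $M$ are disjoint or nested. Then $M$ has an order in which every set $V$ of the family is convex: if $x<y<z$ and $x,z\in V$, then $y\in V$.
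\end{lemma}

An {\it $r$-chain} is a finite sequence in which consecutive points are at distance at most $r$. The {\it $r$-components} of a set are the classes of points joined by $r$-chains inside it.

\begin{definition}
A {\it $(c,r,D)$-colouring} of a metric space is a partition into $c$ possibly empty colour classes whose $r$-components all have diameter at most $D$. These components are called the {\it pieces} of the colouring.
\end{definition}

So $\asdim M\le m$ if for every $r$ there is an $(m+1,r,D)$-colouring for some $D$. Equivalently, for every $r$ there is a cover by uniformly bounded sets such that each ball of radius $r$ meets at most $m+1$ of them \cite[Thm 19]{BD}.

The next lemma is the usual quantitative form of the finite union theorem, see \cite{BD}.

\begin{lemma}\label{le:union}
Let $A,B\subset M$ be disjoint. If $A$ has a $(c,r,D)$-colouring and $B$ has a $(c,D+2r,D')$-colouring, then together they form a $(c,r,D'+2D+2r)$-colouring of $A\cup B$.
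\end{lemma}

\begin{proof}
Consider a monochromatic $r$-chain. Each of its maximal runs inside $A$ has diameter at most $D$, so we may assume that it meets $B$. Its points in $B$ form a $(D+2r)$-chain, which has diameter at most $D'$. Each remaining point is within $D+r$ of one of them.
\end{proof}

\begin{lemma}\label{le:compact}
If all finite subsets of $M$ have $(c,r,D)$-colourings, then so does $M$.
\end{lemma}

\begin{proof}
A map $M\to\{1,\dots,c\}$ fails to be such a colouring only if it is constant on some $r$-chain of diameter greater than $D$. Chains are finite, and $\{1,\dots,c\}^M$ is compact.
\end{proof}

Finally, for $k\ge1$ and $C\ge1$ there is $C'$ such that
\begin{equation}\label{eq:logs}
\LL_k(Ct^C)\le C'\,\LL_k(t)\qquad\text{for all }t\ge1.
\end{equation}
Let $\mathcal F_k$ be the class of non-decreasing functions $F$ with $F(r)\ge r$ which are at most $Cr\,\LL_k(r)^C$ for some $C$ and all $r\ge1$. Every $\mathcal F_k$ is contained in the class $\mathcal F_0$ of polynomially bounded functions. By \eqref{eq:logs}, each $\mathcal F_k$ is closed under sums and compositions.

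\section{Finite ordered spaces. Common thresholds}\label{sec:finite}

\begin{thm}\label{thm:finite}
Let $(M,T)$ be an ordered metric space with at most $N$ points, let $s\ge2$, and suppose that $F$ bounds the snakes on $s+1$ points. Then for all $k\ge0$ and $r>0$ the space $M$ has a $(c,r,D)$-colouring with
$$
c=(2\cdot3^k)^{s-1},\qquad D=F\big(2^{k+3}s\,\LL_k(N)\,r\big).
$$
\end{thm}

The main step concerns an arbitrary integer-valued function.

\begin{lemma}[Common thresholds]\label{le:threshold}
Let $M$ be a finite metric space, let $N\ge1$ be a real number and let $h:M\to\Z\cap[0,N]$. Given $k\ge0$ and $r>0$, put
$$
\ell=\big(2^k(\LL_k(N)+1)-1\big)r .
$$
There are a colouring of $M$ in $2\cdot3^k$ colours and a function $t:M\to\Z$ such that
\begin{enumerate}
\item $t(x)=t(y)$ whenever $x$ and $y$ have the same colour and $d(x,y)\le r$;
\item $\min_{B(x,\ell)}h\le t(x)\le\max_{B(x,\ell)}h$ for all $x$.
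\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, for all $N$ and $h$ at once.

Let $k=0$, so that $\ell=Nr$. Put $\mu_u(x)=\max_{B(x,u)}h$, $J=\lfloor N\rfloor+1$ and
$$
f(x)=\frac1J\sum_{j=0}^{J-1}\mu_{jr}(x),\qquad t(x)=\lfloor f(x)\rfloor .
$$
Then $h(x)\le t(x)\le\mu_\ell(x)$, which gives (2). If $d(x,y)\le r$, then $\mu_{jr}(y)\le\mu_{(j+1)r}(x)$, and therefore
$$
f(y)-f(x)\le\frac{\mu_{Jr}(x)-\mu_0(x)}{J}<1 .
$$
By symmetry $|t(x)-t(y)|\le1$. Colouring by the parity of $t$ gives (1).

Let $k\ge1$, and write $\ell=2\ell'+r$. Then $\ell'$ is the radius prescribed by the lemma for the parameters $k-1$ and $\LL(N)$. Let $v_u(x)$ be the least integer $a\ge0$ such that $\lfloor h/2^a\rfloor$ is constant on $B(x,u)$. It lies in $[0,\LL(N)]$. Apply the induction hypothesis to the function $h'=v_{\ell'+r}$. We get a colouring in $2\cdot3^{k-1}$ colours and a threshold function, which we denote by $a$. For $y\in B(x,\ell')$ we have
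$$
B(x,r)\subset B(y,\ell'+r)\subset B(x,\ell).
$$
So all values of $h'$ on $B(x,\ell')$ lie between $v_r(x)$ and $v_\ell(x)$, and hence
\begin{equation}\label{eq:level}
v_r(x)\le a(x)\le v_\ell(x).
\end{equation}

Put $q(x)=\lfloor h(x)/2^{a(x)}\rfloor$. If $x$ and $y$ have the same colour and $d(x,y)\le r$, then $a(x)=a(y)$. The first inequality in \eqref{eq:level} then gives $q(x)=q(y)$.

We claim that for each $x$ there is $e(x)\in\{0,1,2\}$ such that
$$
t(x)=2^{a(x)-1}\big(2q(x)+e(x)\big)
$$
is an integer satisfying (2). If $a(x)=0$, take $e(x)=0$, so that $t(x)=h(x)$. Suppose that $a=a(x)\ge1$, and put $p=\lfloor h(x)/2^{a-1}\rfloor\in\{2q(x),2q(x)+1\}$. By the second inequality in \eqref{eq:level}, some $y\in B(x,\ell)$ has $\lfloor h(y)/2^{a-1}\rfloor\ne p$. Then either
$$
h(y)<2^{a-1}p\le h(x)\qquad\text{or}\qquad h(x)<2^{a-1}(p+1)\le h(y),
$$
and the claim follows. Refining the colouring by the value of $e$ gives (1).
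\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $h(x)$ be the position of $x$ in the order $T$. Let $\ell$ and $\mu_u$ be as in Lemma \ref{le:threshold} and its proof. For $1\le i\le s-1$, apply that lemma to the function $\mu_{(2i-1)\ell}$. On $B(x,\ell)$ this function lies between $\mu_{(2i-2)\ell}(x)$ and $\mu_{2i\ell}(x)$. So the resulting thresholds $t_i$ satisfy
\begin{equation}\label{eq:interlace}
h(x)\le t_1(x)\le\mu_{2\ell}(x)\le t_2(x)\le\dots\le t_{s-1}(x)\le\mu_{2(s-1)\ell}(x).
\end{equation}
Take the product of the $s-1$ colourings. It has $(2\cdot3^k)^{s-1}$ colours, and every $t_i$ is constant on every monochromatic $r$-component.

Let $x<_Ty$ lie in one such component, and put $w=4(s-1)\ell$. We show that $d(x,y)\le F(w)$. Since $F(w)\ge w$, we may assume that $d(x,y)>w$. For $0\le i\le s-1$, let $z_i$ be the $T$-largest point of $B(y,2i\ell)$ if $i$ is even, and of $B(x,2i\ell)$ if $i$ is odd. In particular $z_0=y$. The points $x$ and $y$ have the same thresholds, so \eqref{eq:interlace} gives $h(z_{i-1})\le t_i\le h(z_i)$. The balls $B(x,w/2)$ and $B(y,w/2)$ are disjoint, so $z_{i-1}\neq z_i$. Therefore
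$$
x<_Tz_0<_Tz_1<_T\dots<_Tz_{s-1}
$$
is a snake on $s+1$ points, of width at most $w$ and length at least $d(x,y)$. Hence $d(x,y)\le F(w)$. It remains to note that $w\le2^{k+3}s\,\LL_k(N)\,r$.
\end{proof}

\section{Spaces of at most exponential growth}\label{sec:growth}

\begin{thm}\label{thm:char}
Let $M$ have at most exponential growth and let $k\ge0$. The following are equivalent.
\begin{enumerate}
\item For some $m$, the space $M$ has an $m$-dimensional control function in $\mathcal F_k$.
\item For some order on $M$ and some $s\ge2$, a function in $\mathcal F_k$ bounds the snakes on $s+1$ points.
\end{enumerate}
If $\Br(M)<\infty$, then for every $k$ there are $m$ and $C$ such that $M$ has an $(m+1,r,Cr\,\LL_k(r))$-colouring for all $r\ge1$.
\end{thm}

\subsection{From orders to colourings}

We first remove the dependence on the number of points from Theorem \ref{thm:finite}.

\begin{prop}\label{prop:descent}
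Let $M$ have at most exponential growth, let $s\ge2$, and suppose that $F\in\mathcal F_0$ bounds the snakes on $s+1$ points for some order. Put $c=18^{s-1}$. Then there are $B$ and $r_0$ such that $M$ has a $(c,r,r^{2B})$-colouring for all $r\ge r_0$. In particular, $\asdim M<\infty$.
\end{prop}

\begin{proof}
A subset of diameter at most $R$, where $R\ge2$, has at most $N=2^{CR}$ points, and $\LL_2(N)\le C'\log_2R$. Apply Theorem \ref{thm:finite} with $k=2$. Since $F$ is polynomially bounded, there is $A\ge1$ such that for all $r,R\ge2$,
\begin{equation}\label{eq:local}
\text{each set of diameter at most $R$ has a }\big(c,r,(r\log_2R)^A\big)\text{-colouring.}
\end{equation}
Define $B_1=A$ and $B_{i+1}=A(B_i+3)+1$, and put $B=B_c$.

\smallskip
\noindent{\it Claim.} Let $r,R\ge2$ and $q=r\log_2R$. If a set $Y\subset M$ has a $(c,\rho,R)$-colouring with $\rho\ge q^B$, then it has a $(c,r,q^B)$-colouring.
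\smallskip

Let $Y_1,\dots,Y_c$ be the given colour classes. If $2\le r'\le\rho$, an $r'$-chain in $Y_i$ stays in one piece. Applying \eqref{eq:local} to each piece separately, we get a $(c,r',(r'\log_2R)^A)$-colouring of $Y_i$.

We show by induction that $Y_1\cup\dots\cup Y_i$ has a $(c,r,q^{B_i})$-colouring. For $i=1$ take $r'=r$. For the step from $i$ to $i+1$, colour $Y_{i+1}$ at the scale
$$
r'=q^{B_i}+2r\le q^{B_i+2}\le\rho .
$$
The new pieces of $Y_{i+1}$ have diameter at most $q^{A(B_i+3)}$. By Lemma \ref{le:union}, the union has a colouring in $c$ colours whose $r$-components have diameter at most
$$
q^{A(B_i+3)}+2q^{B_i}+2r\le2q^{A(B_i+3)}\le q^{B_{i+1}} .
$$
This proves the claim.

Choose $r_0\ge2$ so that $4B^2\log_2r\le r$ for all $r\ge r_0$. Fix a finite set $Y\subset M$, and call a number $r$ {\it good} if $Y$ has a $(c,r,r^{2B})$-colouring. Suppose that $r\ge r_0$ and that $\rho=r^{2B}$ is good. The claim applies with $R=r^{4B^2}$, because then $q\le r^2$ and $q^B\le\rho$. It shows that $r$ is good.

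Since $Y$ is finite, all sufficiently large numbers are good. Going backwards along the sequence $r,\ r^{2B},\ r^{(2B)^2},\dots$ we see that every $r\ge r_0$ is good. The constants $c$, $B$ and $r_0$ do not depend on $Y$, so Lemma \ref{le:compact} finishes the proof.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ and of the last claim of Theorem \ref{thm:char}]
Let $F\in\mathcal F_k$ bound the snakes on $s+1$ points. It is enough to treat $r\ge r_0$, since a colouring at scale $r_0$ serves for all smaller scales. For $k=0$, Proposition \ref{prop:descent} gives (1).

Let $k\ge1$. Each piece of the colouring from Proposition \ref{prop:descent} has at most $N=2^{Cr^{2B}}$ points. By \eqref{eq:logs}, $\LL_{k+1}(N)\le C'\LL_k(r)$. Apply Theorem \ref{thm:finite} with parameter $k+1$ to each piece, and give each point the pair formed by its old and its new colour. The number of colours is independent of $r$, and the monochromatic $r$-components have diameter at most
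$$
F\big(C''r\,\LL_k(r)\big).
$$
This function belongs to $\mathcal F_k$. If $\Br(M)<\infty$, we can take $F$ linear by Lemma \ref{le:snakes}. This gives the last claim for all $k\ge1$, and so also for $k=0$.
\end{proof}

\subsection{From colourings to orders}

This direction is the construction of \cite{EM2}, with the scales adapted to a non-linear control function.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{thm:char}]
Let $F\in\mathcal F_k$ be a control function for $c$ colours. Put $\Phi(t)=F(3t)+2t$, $D_0=1$ and $D_j=\Phi(D_{j-1})$. We build successively coarser partitions $\mathcal V_j$ whose parts have diameter at most $D_j$. Let $\mathcal V_0$ consist of singletons. Given $\mathcal V_{j-1}$, mark one point in each part, and fix a $(c,3D_{j-1},F(3D_{j-1}))$-colouring. To form $\mathcal V_j$, merge the parts whose marked points lie in the same piece.

A set of diameter at most $D_{j-1}$ meets at most $c$ parts of $\mathcal V_j$. Indeed, the relevant marked points are pairwise within $3D_{j-1}$, so they lie in at most one piece of each colour.

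By Lemma \ref{le:convex}, choose an order in which all parts of all $\mathcal V_j$ are convex. Consider a snake on $2c+1$ points of width $w$; note that $w\ge1$. Let $j\ge1$ be minimal with $w\le D_{j-1}$. Then $D_{j-1}\le\Phi(w)$. Two of the $c+1$ points with odd indices lie in one part of $\mathcal V_j$. By convexity this part also contains a point with even index. So the snake has length at most $D_j+2w\le\Phi(\Phi(w))+2w$, which is a function in $\mathcal F_k$.
\end{proof}

\subsection{Amenable groups}

For a finitely generated amenable group, let $\text{F\o l}(t)$ be the least size of a non-empty finite set $A$ with $\#(A^{+1}\setminus A)\le\#A/t$. Control functions bound this quantity, as observed by Nowak \cite{Nowak}.

\begin{corol}\label{cor:folner}
Let $G$ be a finitely generated amenable group with $\Br(G)<\infty$. For every $k$ there is $C$ such that $\text{\rm F\o l}(t)\le\exp(Ct\,\LL_k(t))$ for all $t\ge1$.
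\end{corol}

\begin{proof}
By Theorem \ref{thm:char} there are $(c,2r,D)$-colourings with $c$ fixed and $D=O(r\,\LL_k(r))$. Take $r=\lceil2ct\rceil$ and a non-empty finite set $\Omega$ with $\#\Omega^{+r}\le2\#\Omega$. Some colour occupies at least $\#\Omega/c$ points of $\Omega$, and the $r$-neighbourhoods of its pieces are disjoint. So one piece meets $\Omega$ in a non-empty set $A$ with $\#A^{+r}\le2c\,\#A$. For some integer $0\le j<r$ we then have $\#(A^{+(j+1)}\setminus A^{+j})\le\#A^{+j}/t$. The set $A^{+j}$ has diameter at most $D+2r$, which gives the bound on its size.
\end{proof}

\section{The moment curve and the bound on dimension}\label{sec:sharp}

\begin{thm}\label{thm:main}
If $M$ has at most exponential growth, then $\asdim M\le\Br(M)-1$.
\end{thm}

We may assume that $M$ has at least two points and that $\Br(M,T)=n+1<\infty$ for an optimal order $T$, so $n\ge1$. By Lemma \ref{le:snakes}, a linear function $F$ bounds the snakes on $n+2$ points. By Proposition \ref{prop:descent}, $\asdim M\le m$ for some $m$. We will show that if $m>n$, then $\asdim M\le m-1$. The theorem then follows by induction. From now on, the growth assumption is used only to say that balls of a given radius have uniformly bounded size.

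A {\it $k$-cochain at scale $r$} is a real function on the tuples $(x_0,\dots,x_k)\in M^{k+1}$ of diameter at most $r$. It is {\it integral} if its values are integers. The coboundary $\delta$ is the usual alternating sum, and $\|\cdot\|$ is the supremum norm. The {\it support} of a cochain is the set of points of $M$ that occur in tuples where it is non-zero. Cochains restrict to smaller scales. In Lemmas \ref{le:moment} and \ref{le:bounded} all cochains have finite support.

\subsection{Primitives and rounding}

\begin{lemma}\label{le:moment}
For every $r>0$ there is $\rho=\rho(r)\ge r$ such that the following holds for every $k$-cocycle $z$ at scale $\rho$.
\begin{enumerate}
\item If $k>n$, then $z=\delta a$ at scale $r$ for some $a$ supported in $(\supp z)^{+\rho}$. If $z$ is integral, then $a$ can be taken integral.
\item If $k\ge n$, there is an integral $k$-cocycle $u$ at scale $r$, supported in $(\supp z)^{+\rho}$, with $\|z-u\|\le k+2$ at scale $r$.
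\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=F(r)+2r$, $\rho=3E$ and $Y=(\supp z)^{+4E}$. Place the $j$-th point of the finite ordered set $Y$ at $(j,j^2,\dots,j^n)\in\R^n$. Call a non-empty subset of $Y$ {\it small} if its diameter is at most $r$. Its {\it hull} is the convex hull of its image in $\R^n$. We first check that
\begin{equation}\label{eq:hulls}
\text{if the hulls of small sets $A$ and $B$ meet, then }\diam(A\cup B)\le E.
\end{equation}
This is clear if $A\cap B\ne\emptyset$. Otherwise a common point of the hulls gives a non-zero signed measure on the positions $j$, non-negative on $A$ and non-positive on $B$, which annihilates all polynomials of degree at most $n$. It changes sign at least $n+1$ times, since otherwise one of these polynomials would have the same signs. So there is a snake on $n+2$ points alternating between $A$ and $B$. Its width is at most $r$, so its length is at most $F(r)$, and \eqref{eq:hulls} follows.

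Let $P\subset\R^n$ be the union of the hulls of small sets, triangulated so that each hull is a subcomplex. Define a map $\varphi$ from tuples in $Y$ at scale $r$ to integral simplicial chains of $P$. A tuple of at most $n+1$ distinct points spans an oriented affine simplex, and $\varphi$ sends it to the subdivision of this simplex. All other tuples go to $0$. This is a chain map, because $P$ carries no non-zero $n$-cycle.

For each vertex $v$ of $P$, choose a small set whose hull contains $v$, and a point $\psi(v)$ in that set. Order the vertices of $P$, and extend $\psi$ to a chain map by sending $[v_0<\dots<v_k]$ to $(\psi(v_0),\dots,\psi(v_k))$. By \eqref{eq:hulls}, if $v$ lies in the hull of a small set $A$, then $\psi(v)$ is within $E$ of every point of $A$.

For a tuple $\sigma$ in $Y$ at scale $r$, let $C(\sigma)$ be the set of points of $Y$ within $E$ of some entry of $\sigma$. It has diameter at most $\rho$, and it can only shrink when we pass to a face of $\sigma$. The complex of all tuples in $C(\sigma)$ is acyclic, and contains both $\sigma$ and $\psi\varphi\sigma$. By the acyclic carrier theorem \cite[\S13]{Munkres}, there is an integral chain homotopy $H$ with
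$$
\sigma-\psi\varphi\sigma=\partial H\sigma+H\partial\sigma,
$$
where $H\sigma$ is made of tuples in $C(\sigma)$. Evaluating $z$ gives, at scale $r$,
\begin{equation}\label{eq:homotopy}
z=z\psi\varphi+\delta(zH).
\end{equation}
The cochains $z\psi\varphi$ and $zH$ are supported within $2E$ of $\supp z$. So \eqref{eq:homotopy} remains true on all of $M$ when they are extended by zero, and the same applies to the cochains below. In degrees greater than $n$ we have $\varphi=0$. This proves (1).

For (2), it is enough to write, at scale $r$,
\begin{equation}\label{eq:round}
z=u_0+\gamma+\delta b,
\end{equation}
where $u_0$ is an integral cocycle, $\|\gamma\|\le1$, and $u_0$ and $b$ are supported within $2E$ of $\supp z$. Indeed, $u=u_0+\delta\lfloor b\rfloor$ then has the required properties. For $k>n$, \eqref{eq:homotopy} already has this form.

Let $k=n$. Orient the $n$-simplices $e$ of $P$ by the orientation of $\R^n$, and write $z\psi=\sum\lambda_ee^*$, where $e^*$ is the cochain dual to $e$. Call two $n$-simplices {\it linked} if they lie in the hull of one small set. Among those with $\lambda_e\neq0$, choose a maximal family $\mathcal E$ in which no two are linked.

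Every other $e$ with $\lambda_e\ne0$ lies in a hull together with some $\bar e\in\mathcal E$. This hull is a convex $n$-dimensional polytope, so $e$ and $\bar e$ are joined inside it by a sequence of $n$-simplices, with consecutive ones sharing an $(n-1)$-face. Such a face belongs to no third $n$-simplex of $P$, as $P\subset\R^n$. Hence $e^*-\bar e^*$ is the coboundary of a cochain concentrated on faces in that hull. Moving each coefficient $\lambda_e$ to $\bar e$, we obtain
$$
z\psi=\sum_{e\in\mathcal E}\nu_ee^*+\delta b_0 .
$$
Put
$$
u_0=\sum_{e\in\mathcal E}\lfloor\nu_e\rfloor\,e^*\varphi,\qquad
\gamma=\sum_{e\in\mathcal E}\big(\nu_e-\lfloor\nu_e\rfloor\big)\,e^*\varphi,\qquad
b=zH+b_0\varphi .
$$
Then \eqref{eq:round} holds, and $u_0$ is an integral cocycle since $\dim P\le n$. A chain $\varphi\sigma$ contains at most one simplex of $\mathcal E$, with coefficient $\pm1$, so $\|\gamma\|\le1$. A small set whose hull contains a simplex with $\lambda_e\ne0$ lies within $E$ of $\supp z$. By \eqref{eq:hulls}, $u_0$ and $b_0\varphi$ are therefore supported within $2E$ of $\supp z$.
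\end{proof}

So far the norm of a primitive may depend on the size of the support. Finite asymptotic dimension removes this dependence.

\begin{lemma}\label{le:bounded}
For all $k>n$ and $r>0$ there are $\rho'\ge r$ and $C$ with the following property. Every $k$-cocycle $\omega$ at scale $\rho'$ equals $\delta\beta$ at scale $r$, where $\|\beta\|\le C\|\omega\|$ and $\supp\beta\subset(\supp\omega)^{+C}$.
\end{lemma}

\begin{proof}
Suppose that in Lemma \ref{le:moment}(1) the support of $z$ has diameter at most $D$. Then $\delta a=z$, with the stated condition on the support, is a solvable linear system of bounded size with bounded integer coefficients. By Cramer's rule it has a real solution with $\|a\|\le C(k,r,D)\|z\|$. We choose all primitives in this proof in that way.

Put $r_{m+2}=r$ and $r_i=\rho(r_{i+1})$ for $0\le i\le m+1$. Let $\rho'=r_0$ and $W=3(m+1)r_0$. Fix an $(m+1,10W,D)$-colouring with classes $M_0,\dots,M_m$. Starting from $\omega_0=\omega$, we define cocycles $\omega_i$ at scale $r_i$ by clearing one colour at a time.

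For a piece $U$ of $M_i$, let $\alpha_U$ equal $\omega_i$ on tuples whose first entry is in $U^{+W}$, and $0$ on other tuples. Since $\omega_i$ is a cocycle,
$$
\delta\alpha_U(x_0,\dots,x_{k+1})=\big(1_{U^{+W}}(x_1)-1_{U^{+W}}(x_0)\big)\,\omega_i(x_1,\dots,x_{k+1}).
$$
By Lemma \ref{le:moment}(1), $\delta\alpha_U=\delta e_U$ at scale $r_{i+1}$, where
$$
\supp e_U\subset(\supp\omega_i)^{+2r_0}\cap\{x: W-2r_0<d(x,U)\le W+2r_0\}.
$$
Put $\omega_U=\alpha_U-e_U$ and $\omega_{i+1}=\omega_i-\sum_U\omega_U$. These are cocycles at scale $r_{i+1}$. Only finitely many $\omega_U$ are non-zero, and their supports are disjoint. The support of $\omega_{i+1}$ lies within $2r_0$ of that of $\omega_i$, and it has no point within $W-2r_0$ of $M_i$.

As $W>2(m+1)r_0$, the support of $\omega_{m+1}$ misses every $M_i$, so $\omega_{m+1}=0$. Thus at scale $r_{m+1}$ the cocycle $\omega$ is the sum of the $\omega_U$ over the pieces of all colours. The supports of the $\omega_U$ have bounded diameter, and their norms are at most a constant times $\|\omega\|$. Write $\omega_U=\delta\beta_U$ at scale $r$, again by Lemma \ref{le:moment}(1). Then $\beta_U$ is supported in $U^{+2W}$, so at most $m+1$ of the $\beta_U$ are non-zero on any tuple. Take $\beta=\sum\beta_U$.
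\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $\asdim M\le m$ with $m>n$; in particular $m\ge2$. Let $R>0$ be arbitrary. We will partition $M$ into uniformly bounded sets so that each ball of radius $\varepsilon R$ meets at most $m$ of them, where $\varepsilon>0$ depends only on $m$. This gives $\asdim M\le m-1$.

Fix a {\it fine} $(m+1,4R,D)$-colouring, and a point $x_U$ in each of its pieces $U$. Put $r=2D+4R$ and $r_1=\rho(r)$. Let $r_2$ be the larger of $\rho(r_1)$ and the scale $\rho'$ given by Lemma \ref{le:bounded} for $k=m$ and $r_1$. Next choose $\Lambda$ very large compared with all these scales and constants, and fix a {\it coarse} $(m+1,10\Lambda,D')$-colouring with classes $M_0,\dots,M_m$. Let $\chi_0(x)$ be the coarse colour of $x$.

Let $\sgn(i_0,\dots,i_m)$ be the sign of this sequence if it is a permutation of $0,\dots,m$, and $0$ otherwise. This is a cocycle on $\{0,\dots,m\}$. Let $\xi_0$ be its pullback by $\chi_0$.

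\smallskip
\noindent{\it Step 1. There is an integral cochain $a$ at scale $r$ such that}
\begin{equation}\label{eq:primitive}
\delta a=\xi_0,\qquad\|a\|\le2m+2,\qquad\supp a\subset\bigcap_iM_i^{+2\Lambda}.
\end{equation}

For $\theta\in[0,\Lambda]$ let $\chi_\theta(x)=\min\{i:d(x,M_i)\le\theta\}$, and let $\xi_\theta$ be the pullback of $\sgn$ by $\chi_\theta$. The prism formula gives $\xi_0-\xi_\theta=\delta\eta_\theta$, where
$$
\eta_\theta(x_0,\dots,x_{m-1})=\sum_{j=0}^{m-1}(-1)^j\sgn\big(\chi_\theta(x_0),\dots,\chi_\theta(x_j),\chi_0(x_j),\dots,\chi_0(x_{m-1})\big).
$$
Let $\omega$ and $\eta$ be the averages of $\xi_\theta$ and $\eta_\theta$ over $\theta$. On a tuple at scale $r_2$, the map $\chi_\theta$ is constant for all $\theta$ outside a set of measure $(m+1)r_2$. So at scale $r_2$ we have
$$
\xi_0=\omega+\delta\eta,\qquad\|\eta\|\le m,\qquad\|\omega\|\le(m+1)r_2/\Lambda .
$$
Since $\sgn$ vanishes unless all colours occur, these three cochains are supported in $Z=\bigcap_iM_i^{+(\Lambda+r_2)}$. The set $Z$ is a union of finite sets, one near each piece of $M_0$, at mutual distance greater than $6\Lambda$. The operations below enlarge supports by an amount independent of $\Lambda$. We may therefore perform them on each of these finite sets separately and add the results.

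At scale $r_1$, Lemma \ref{le:moment}(1) gives $\xi_0=\delta a_0$ with $a_0$ integral. Lemma \ref{le:bounded} gives $\omega=\delta\beta$ with $\|\beta\|\le1$, because $\Lambda$ is large. Then $z=a_0-\beta-\eta$ is a cocycle of degree $m-1\ge n$ at scale $r_1$. By Lemma \ref{le:moment}(2), there is an integral cocycle $u$ at scale $r$ with $\|z-u\|\le m+1$. The cochain
$$
a=a_0-u=(z-u)+\beta+\eta
$$
satisfies \eqref{eq:primitive}.

\smallskip
\noindent{\it Step 2. A map to a sphere.}
Here we follow \cite[\S3]{Dr}. Let $\mathcal N$ be the complex whose vertices are the fine pieces, and whose simplices are the families of pieces lying within $2R$ of a common point. The vertices of a simplex have distinct fine colours, and we order them by colour. In particular $\dim\mathcal N\le m$. The map $U\mapsto x_U$ takes simplices to tuples at scale $r$, so $a$ and $\xi_0$ become simplicial cochains on $\mathcal N$.

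Let $g_0:\mathcal N\to\Delta^m$ be the simplicial map to the standard simplex that sends $U$ to the vertex $\chi_0(x_U)$. It takes the $(m-1)$-skeleton to the sphere $\partial\Delta^m$, and its degree on the boundary of an $m$-simplex $\sigma$ is $\xi_0(\sigma)$. On each $(m-1)$-simplex $\tau$ with $a(\tau)\ne0$, replace $g_0$ by a map to $\partial\Delta^m$ that agrees with it on $\partial\tau$ and differs from it by the element $-a(\tau)$ of $\pi_{m-1}(\partial\Delta^m)=\Z$. The degree on $\partial\sigma$ becomes $\xi_0(\sigma)-\delta a(\sigma)=0$. So the map extends to a continuous map
$$
g:\mathcal N\to\partial\Delta^m .
$$
If $a$ vanishes on all faces of $\sigma$, then $\xi_0(\sigma)=0$ and $g_0(\sigma)\subset\partial\Delta^m$. In this case we keep $g=g_0$ on $\sigma$.

We let the choice on each ordered simplex depend only on the values of $g_0$ at its vertices and of $a$ on its faces. By \eqref{eq:primitive}, there are finitely many possibilities, and the choices can be fixed in advance in terms of $m$. By uniform continuity, there is $\varepsilon=\varepsilon(m)\in(0,1)$ with the following property. If the barycentric coordinates of two points of one simplex differ by at most $(m+2)\varepsilon$, then the coordinates of their images under $g$ differ by less than $1/(m+1)$.

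\smallskip
\noindent{\it Step 3. The new partition.}
Define $p:M\to\mathcal N$ by making the $U$-coordinate of $p(x)$ proportional to $\max(0,R-d(x,U))$. These weights add up to at least $R$. If $d(x,y)\le\varepsilon R$, then $p(x)$ and $p(y)$ lie in one simplex, and their coordinates differ by at most $(m+2)\varepsilon$.

Put $f=g\circ p$, and label each $x$ by an index $i$ with $f_i(x)\ge1/(m+1)$. Some coordinate of $f(x)$ is zero, and by the choice of $\varepsilon$ this label does not occur in $B(x,\varepsilon R)$. So such a ball contains at most $m$ labels.

Suppose that $x$ has label $i$. If $g=g_0$ at $p(x)$, then $x_U\in M_i$ for some $U$ with $d(x,U)<R$. Otherwise the smallest simplex containing $p(x)$ was modified, so $x_U\in\supp a$ for some such $U$. In both cases
$$
d(x,M_i)\le R+D+2\Lambda\le3\Lambda .
$$
Assign $x$ to the unique piece of $M_i$ within $3\Lambda$ of it. This partitions $M$ into sets of diameter at most $D'+6\Lambda$. Two points of a ball of radius $\varepsilon R\le\Lambda$ with the same label are assigned to pieces at distance at most $8\Lambda$, and hence to the same piece. So the ball meets at most $m$ sets of the partition. This completes the proof of Theorem \ref{thm:main}. \qed

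\end{document}
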